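\documentclass[10pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newcommand{\al}[1]{\mathsf{#1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\law}{\stackrel{\mathrm{law}}{=}}

\begin{document}

\title{Finite-time Lyapunov exponents for anisotropic random transformations with arbitrary drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Continuous products of random transformations in a real semisimple Lie group are studied for white noise of general, time-dependent covariance, superposed on an arbitrary independent drift. The diagonal part of the Iwasawa decomposition is shown to split exactly, in law, into the Gaussian process of the isotropic model and an independent remainder. The singular values obey a similar factorization. It follows that, at every finite time and for every drift, the gaps of the Lyapunov spectrum are jointly stochastically larger than in the isotropic model. For $\mathrm{SL}(n,\R)$ this gives a Gaussian tail bound for each gap, with optimal constants that do not depend on $n$. The Lyapunov eigenvectors freeze at least at the isotropic rate, uniformly in the drift.
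\end{abstract}

\section{Introduction}

The deformation of a small element carried by a flow is described by a matrix $g(t)$ solving a linear equation $\dot g=X(t)g$. If $\sigma_1\ge\dots\ge\sigma_n$ are the singular values of $g(t)$, the numbers $\lambda_k(t)=t^{-1}\log\sigma_k$ are the finite-time Lyapunov exponents, and the eigenvectors of $g^{\tr}g$ are the Lyapunov eigenvectors \cite{oseledec}. Rapid fluctuations of $X$ are usually modelled by a white noise, so that
\begin{equation}\label{intro}
X(t)=Y(t)+\dot W(t).
\end{equation}
In turbulent transport $X$ is a velocity gradient, and $Y$ comes from the mean flow or from slow eddies \cite{fgv}. In a disordered wire $g$ is a transfer matrix, $W$ describes the impurities, and $Y$ describes the clean sample \cite{beenakker}. In both cases symmetry confines $g$ to a semisimple group $G$.

The problem is solved when $Y=0$ and the noise is isotropic. Gamba \cite{gamba} showed, for all real semisimple groups, that the diagonal part of the Iwasawa decomposition of $g(t)$ is then Gaussian, with a mean proportional to the half sum $\rho$ of the positive roots. He deduced the statistics of the exponents with logarithmic precision, and the exponential freezing of the shear part. Related isotropic results are found in the theory of Brownian motion on symmetric spaces and of stochastic flows \cite{mm,lejan,bh,newman,nrw,liao}.

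Without isotropy the angular variables no longer decouple. For constant coefficients one has qualitative theorems on the simplicity of the spectrum \cite{gr,gm,bq}, formul\ae\ involving a stationary measure which is in general unknown \cite{rsm}, and explicit solutions for $\mathrm{SL}(2,\R)$ \cite{cltt}. Lower bounds on exponents of stochastic flows were obtained in Refs.~\cite{bbp,flows}. Estimates for all the gaps $\lambda_k-\lambda_{k+1}$ are recent. Improving on Ref.~\cite{afgq}, Bednarski, DeWitt and Quas \cite{bdq} considered any sequence of matrices of norm at most $M$, perturbed by absolutely continuous additive noise of size $\epsilon$. They bounded the gaps below by $c\,\epsilon^2M^{-2}$, where $c$ depends on the noise and on the dimension. Drogin \cite{drogin} obtained bounds with explicit dependence on the dimension, up to an unspecified constant, for identically distributed factors.

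The purpose of this paper is to show that the isotropic solution is contained, as an exact independent factor, in every model (\ref{intro}) with nondegenerate noise. The covariance may be anisotropic and time-dependent. The drift may be arbitrarily large, and it may be random, non-Gaussian and non-Markovian, as long as it is independent of the noise.

The construction is to subtract from the covariance a multiple $s$ of the inverse Killing form. This form is indefinite, so the operation removes stretching noise and \emph{adds} rotational noise. It defines a reduced process $R(t)$. The diagonal part of $g(t)$ is then distributed as that of $R(t)$ plus an independent copy of Gamba's Gaussian process (Eq.~(\ref{factH})). For the exponents themselves one obtains an exact finite-time law (Eq.~(\ref{exact})), and asymptotically the sum rule $\lambda=\lambda^R+s\rho$.

Much can be deduced without knowing anything about $R$. At each time, all the gaps together dominate those of the isotropic model (Eq.~(\ref{domin})). For instance, let $W$ be an $n\times n$ matrix whose entries have a covariance matrix at least $\epsilon^2$ times the identity per unit time. Then for every drift, all $n$, $k$, $t>0$ and all $y\ge0$,
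\begin{equation}\label{headline}
\E\log\frac{\sigma_k}{\sigma_{k+1}}\ge\epsilon^2t,\qquad
\Prob\Big(\log\frac{\sigma_k}{\sigma_{k+1}}\le\epsilon^2t-y\Big)\le\exp\Big(-\frac{y^2}{4\epsilon^2t}\Big),
\end{equation}
and neither the rate $\epsilon^2$ nor the constant $4$ can be improved. The eigenvectors satisfy an optimal freezing estimate which is also uniform in the drift (Eq.~(\ref{freeze})). These results need a Gaussian white component in the noise. They therefore do not contain the theorems of Refs.~\cite{bdq,drogin} on additive or degenerate noise.

Two known ideas are used. The first is that the Casimir operator is central. This is a standard tool for heat kernels on $G$ \cite{bm}, and it appears in the study of generalized Lyapunov exponents on $\mathrm{SL}(2,\R)$ \cite{ctt}. The second is that Dyson Brownian motions driven by the same noise approach each other \cite{cl} and preserve the order of their gaps \cite{tsai,mv}. The version needed here, for arbitrary root systems, is proved below. To my knowledge the factorization for general drift and covariance, and the sharp uniform bounds drawn from it, are new.

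Sec.~\ref{two} defines the model. Secs.~\ref{three}, \ref{four} and \ref{five} decompose in turn the generator, the process and its radial motion. Secs.~\ref{six} and \ref{seven} treat the exponents and the eigenvectors. Sec.~\ref{eight} specializes to $\al{sl}(n,\R)$, including nonlinear random flows, and to $\al{sp}(n,\R)$. Notation and quoted results are collected in the Appendix.

\section{Diffusions on Lie groups}\label{two}

Let $G$ be a connected, noncompact, semisimple group of real matrices, closed under transposition. Its algebra $\al g=\al k+\al p$ carries the Killing form $B$, the involution $\theta X=-X^{\tr}$ and the scalar product $(X,Z)=-B(X,\theta Z)$. Write the Iwasawa and Cartan decompositions as
\[
g=k(g)\,\ee^{H(g)}\,n(g),\qquad g\in K\,\ee^{\kappa(g)}K,
\]
with $H(g)\in\al a$ and $\kappa(g)$ in the closed Weyl chamber $\al a^+$. The finite-time Lyapunov exponents in a linear representation are the values of its weights on $\kappa(g(t))/t$. The numbers $\alpha(\kappa(g))$, with $\alpha$ a simple root, will be called the gaps of $g$. The notation $x\succeq y$ means that $\alpha(x)\ge\alpha(y)$ for all simple $\alpha$.

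A \emph{background} is a pair of measurable, locally bounded functions $Y(t)$, $C(t)$, where $Y(t)\in\al g$ and $C(t)$ is a nonnegative symmetric operator on $\al g$. Given a standard Brownian motion $w$ in $\al g$, let $g(t)$ solve the Stratonovich equation
\begin{equation}\label{sde}
\dd g=\big(Y(t)\,\dd t+\circ\,\dd W\big)\,g,\qquad \dd W=C(t)^{1/2}\dd w,\qquad g(0)=g_0\in G.
\end{equation}
Arbitrary elements of $G$ can be inserted between the noisy factors, by taking $C=0$ and a suitable $Y$ on some time intervals.

The relevant measure of the strength of the noise is
\begin{equation}\label{sstar}
s_*(C)=\inf\{(C\xi,\xi):\ B(\xi,\xi)=1\}.
\end{equation}
Since $B(\xi,\xi)\le|\xi|^2$, with equality on $\al p$, the number $s_*(C)$ lies between the smallest and the largest eigenvalue of $C$. Fix a measurable function with $0\le s(t)\le s_*(C(t))$, and put
\begin{equation}\label{reduced}
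C'(t)=C(t)+s(t)\,\theta,\qquad \tau=\tau(t)=\int_0^ts(t')\,\dd t'.
\end{equation}
One has $(C'\xi,\xi)=(C\xi,\xi)-sB(\xi,\xi)$. This is nonnegative by (\ref{sstar}) when $B(\xi,\xi)>0$, and trivially otherwise. Hence $C'$ is a covariance. The \emph{reduced process} $R(t)$ is the solution of (\ref{sde}) with $C'$ in place of $C$, and with the same $Y$ and $g_0$.

The model of Ref.~\cite{gamba}, called here the \emph{isotropic model}, is
\begin{equation}\label{iso}
Y=0,\qquad C=s\,\Pi_{\al p}+s'\,\Pi_{\al k},\qquad g_0=e,
\end{equation}
where $\Pi$ denotes orthogonal projection. In the notation of that paper $s=1/(\mu-\nu)$ and $s'=-1/(\mu+\nu)$. In this case $s_*(C)=s$ and $C'=(s+s')\Pi_{\al k}$, so that $R(t)$ stays in $K$.

All proofs are written for a deterministic background. By conditioning, Theorems \ref{thmfact}, \ref{thmexp}, \ref{thmfreeze} and \ref{thmsl} extend to random backgrounds independent of $w$, provided that the function $s$ is deterministic.

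\section{Decomposition of the generator}\label{three}

Each $X\in\al g$ acts on smooth functions on $G$ from the left and from the right:
\[
Xf(g)=\frac{\dd}{\dd\epsilon}f(\ee^{\epsilon X}g)\Big|_{\epsilon=0},\qquad
X^\sharp f(g)=\frac{\dd}{\dd\epsilon}f(g\,\ee^{\epsilon X})\Big|_{\epsilon=0}.
\]
In an orthonormal basis $E_a$ the generator of (\ref{sde}) is $L_t=Y(t)+\frac12\sum C_{ab}(t)E_aE_b$. Let $L'_t$ be the generator of $R$, and let $P_i$, $K_j$ be orthonormal bases of $\al p$, $\al k$. Since $C=C'+s(\Pi_{\al p}-\Pi_{\al k})$,
\begin{equation}\label{split}
L_t=L'_t+\frac{s(t)}2\,\Omega,\qquad \Omega=\sum_iP_i^2-\sum_jK_j^2.
\end{equation}
The Casimir operator $\Omega$ can be moved to the right. Indeed, $\Omega f(g)$ is the trace with respect to $B$ of the quadratic form
\[
X\mapsto\frac{\dd^2}{\dd\epsilon^2}f(\ee^{\epsilon X}g)\Big|_{\epsilon=0}
=\frac{\dd^2}{\dd\epsilon^2}f\big(g\,\ee^{\epsilon\Ad(g^{-1})X}\big)\Big|_{\epsilon=0},
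\]
and $\Ad(g^{-1})$ preserves $B$. Therefore
\begin{equation}\label{central}
\Omega=\sum_i(P_i^\sharp)^2-\sum_j(K_j^\sharp)^2.
\end{equation}
Because of the minus sign, $\Omega$ does not generate a diffusion on $G$. It does so on the two quotients which matter here. First, (\ref{central}) gives
\begin{equation}\label{omegaK}
\Omega f=\sum_i(P_i^\sharp)^2f\qquad\text{if $f$ is right $K$-invariant.}
\end{equation}

Next let $f$ be right $MN$-invariant, where $M$ is the centralizer of $\al a$ in $K$. Let $X$ run over orthonormal bases of the root spaces $\al g^\gamma$, $\gamma>0$. The vectors $(X-\theta X)/\sqrt2$ complete an orthonormal basis $H_l$ of $\al a$ to one of $\al p$. The vectors $(X+\theta X)/\sqrt2$ complete an orthonormal basis of $\al m$ to one of $\al k$. The directions in $\al m$ annihilate $f$. Using $X^\sharp f=0$ and $[X,\theta X]=-\gamma$, the contribution of $X$ to (\ref{central}) is
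\[
-\big(X^\sharp(\theta X)^\sharp+(\theta X)^\sharp X^\sharp\big)f=-[X,\theta X]^\sharp f=\gamma^\sharp f.
\]
Summing over $X$ one finds
\begin{equation}\label{omegaMN}
\Omega f=\sum_l(H_l^\sharp)^2f+2\rho^\sharp f\qquad\text{if $f$ is right $MN$-invariant.}
\end{equation}

\section{Decomposition of the process}\label{four}

Let $S$ be a closed subgroup of $G$. The coset $g(t)S$ solves a non-explosive stochastic equation on $G/S$, with coefficients that are smooth in space and locally bounded in time. The corresponding martingale problem has a unique solution (Ref.~\cite{sv}, Chaps.~6 and 10, applied in local charts). Thus a continuous process $z(t)$ starting at $g_0$ satisfies $z(\cdot)S\law g(\cdot)S$ as soon as
\begin{equation}\label{mart}
f(z(t))-\int_0^tL_{t'}f(z(t'))\,\dd t'
\end{equation}
is a local martingale for each smooth right $S$-invariant $f$.

Let $\beta$ and $\beta_{\al p}$ be standard Brownian motions in $\al a$ and $\al p$, independent of $R$. Define $b(u)\in G$ by $\dd b=b\circ\dd\beta_{\al p}$, $b(0)=e$. Then $b(u)K$ is the Brownian motion of the symmetric space $G/K$, and $kb(\cdot)k^{-1}\law b(\cdot)$ for $k\in K$. Consider
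\[
z_1(t)=R(t)\,b(\tau(t)),\qquad z_2(t)=R(t)\exp\big[\tau(t)\rho+\beta(\tau(t))\big].
\]
In both products the increments of the first factor act from the left and those of the second from the right. The two factors are independent, so It\^o's formula has no cross term. The generators of $z_1$ and $z_2$ are respectively
\[
L'_t+\frac{s(t)}2\sum_i(P_i^\sharp)^2,\qquad
L'_t+\frac{s(t)}2\Big[\sum_l(H_l^\sharp)^2+2\rho^\sharp\Big].
\]
By (\ref{split}), (\ref{omegaK}) and (\ref{omegaMN}), condition (\ref{mart}) holds for $z_1$ with $S=K$ and for $z_2$ with $S=MN$. The coset $gMN$ determines $k(g)M$ and $H(g)$. Since $\exp\al a$ normalizes $N$, one has $k(g\ee^x)=k(g)$ and $H(g\ee^x)=H(g)+x$ for $x\in\al a$. This proves:

\begin{theorem}\label{thmfact}
For every background, the following identities hold between processes indexed by $t\ge0$:
\begin{align}
g(t)K&\law R(t)\,b(\tau)K,\label{factK}\\
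\big(k(g(t))M,\ H(g(t))\big)&\law\big(k(R(t))M,\ H(R(t))+\tau\rho+\beta(\tau)\big).\label{factH}
\end{align}
\end{theorem}

In the isotropic model $H(R)=0$, and (\ref{factH}) gives the mean and covariance found in Ref.~\cite{gamba}. In general, for all $q\in\al a$ and all $t$,
\begin{equation}\label{mgf}
\E\,\ee^{(q,H(g(t)))}=\ee^{\tau[(q,\rho)+|q|^2/2]}\ \E\,\ee^{(q,H(R(t)))}.
\end{equation}
The generalized Lyapunov exponents of $g$ and $R$ thus differ by an explicit quadratic polynomial. The covariance of $H(g(t))$ is at least $\tau$ times the identity, and its cumulants of order three and higher are those of $H(R(t))$.

\section{Decomposition of the radial motion}\label{five}

To extract the singular values from (\ref{factK}) one needs the process $\kappa(\ee^xb(u))$. For $x$ in the interior of $\al a^+$ it stays in the interior and is distributed as the solution $r^x(u)$ of
\begin{equation}\label{radial}
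\dd r=\dd\beta+\frac12\sum_{\gamma>0}m_\gamma\coth\gamma(r)\,\gamma\,\dd u,\qquad r(0)=x
\end{equation}
(see the Appendix). Take two solutions driven by the same $\beta$. Their difference $\delta=r^x-r^y$ is differentiable, and
\begin{equation}\label{diff}
\dot\delta=-\sum_{\gamma>0}c_\gamma\,\gamma(\delta)\,\gamma,\qquad
c_\gamma=\frac{m_\gamma}2\int_0^1\frac{\dd p}{\sinh^2\gamma(r^y+p\delta)}>0.
\end{equation}
Hence $(\delta,\dot\delta)\le0$, which gives
\begin{equation}\label{contr}
|r^x(u)-r^y(u)|\le|x-y|.
\end{equation}
The map $x\mapsto r^x$ therefore extends by continuity to all of $\al a^+$. Since $\kappa$ is continuous, $r^x(u)\law\kappa(\ee^xb(u))$ remains true on the boundary.

Now fix a simple root $\alpha$. The reflection in $\alpha$ permutes the positive roots other than $\alpha$, $2\alpha$ and preserves multiplicities. Among these, the roots which are not orthogonal to $\alpha$ fall into pairs $\gamma,\gamma'$ with
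\[
(\alpha,\gamma)=-(\alpha,\gamma')>0,\qquad \gamma-\gamma'\ \text{a positive multiple of }\alpha.
\]
Inside the chamber $\gamma>\gamma'>0$, so $c_{\gamma'}\ge c_\gamma$. Applying $\alpha$ to (\ref{diff}) one obtains
\begin{equation}\label{coop}
\frac{\dd}{\dd u}\alpha(\delta)=-d_\alpha\,\alpha(\delta)+\sum_{\text{pairs}}(\alpha,\gamma)\,(c_{\gamma'}-c_\gamma)\,\gamma'(\delta),
\end{equation}
with a continuous function $d_\alpha(u)$. Each $\gamma'$ is a nonnegative combination of simple roots. So (\ref{coop}) is a linear system for the numbers $\alpha(\delta)$ whose off-diagonal coefficients are nonnegative, and such a system preserves the positive orthant. Boundary points are handled by replacing $x,y$ with $x+\epsilon\rho$, $y+\epsilon\rho$ and letting $\epsilon\to0$. Thus
\begin{equation}\label{mono}
x\succeq y\quad\Longrightarrow\quad r^x(u)\succeq r^y(u)\ \text{ for all }u\ge0.
\end{equation}

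Finally, $r^x$ is a Gaussian process up to a bounded error. Write the drift in (\ref{radial}) as $\rho+\psi(r)$, with
\[
\psi(r)=\sum_{\gamma>0}\frac{m_\gamma\,\gamma}{\ee^{2\gamma(r)}-1},
\]
and define
\[
\eta=\sup_{u\ge0}\ \max_{\alpha\text{ simple}}\Big[-\frac{\alpha(\beta(u))}{\alpha(\rho)}-\frac u2\Big]\ge0,\qquad
z(u)=x+(\eta+1+u)\rho+\beta(u).
\]
The law of the maximum of a Brownian motion with negative drift gives
\[
\Prob(\eta>y)\le\sum_{\alpha\text{ simple}}\exp\big(-y\,\alpha(\rho)^2/|\alpha|^2\big).
\]
By construction $\gamma(z(u))\ge(1+u/2)\gamma(\rho)$ for all $\gamma>0$. Hence $\int_0^\infty|\psi(z)|\,\dd u\le c_0$, with $c_0$ depending only on $G$. Along each path, $r^x-z$ has derivative $\psi(r^x)$. As in (\ref{diff}), $(r^x-z,\psi(r^x)-\psi(z))\le0$, so
\[
\frac12\frac{\dd}{\dd u}|r^x-z|^2\le|r^x-z|\,|\psi(z)|.
\]
Integration gives $|r^x-z|\le(\eta+1)|\rho|+c_0$. Consequently
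\begin{equation}\label{approx}
|r^x(u)-x-u\rho-\beta(u)|\le\zeta,\qquad\zeta=2(\eta+1)|\rho|+c_0.
\end{equation}
The variable $\zeta$ does not depend on $x$ or $u$, and has an exponential tail determined by $G$.

\section{Statistics of finite-time exponents}\label{six}

Fix $t$ and condition on $R(t)=k_1\ee^xk_2$. Then $\kappa(R(t)b(\tau))=\kappa(\ee^xk_2b(\tau)k_2^{-1})$, which has the law of $r^x(\tau)$. Every $x\in\al a^+$ satisfies $x\succeq0$. Combining (\ref{factK}), (\ref{mono}) and (\ref{approx}) one arrives at:

\begin{theorem}\label{thmexp}
For every background and every $t$,
\begin{equation}\label{exact}
\kappa(g(t))\law\tilde\kappa:=r^{x}(\tau)\big|_{x=\kappa(R(t))},
\end{equation}
where $R$ is independent of the Brownian motion $\beta$ driving $r$. Almost surely
\begin{equation}\label{gauss}
\big|\tilde\kappa-\kappa(R(t))-\tau\rho-\beta(\tau)\big|\le\zeta
\end{equation}
and
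\begin{equation}\label{domin}
\alpha(\tilde\kappa)\ge\alpha(r^0(\tau))\qquad\text{for all simple roots }\alpha.
\end{equation}
In the isotropic model $\tilde\kappa=r^0(\tau)$, so (\ref{domin}) is optimal at every time.
\end{theorem}

Suppose that $s$ is constant and that $\kappa(R(t))/t$ converges in probability to a constant $\lambda^R\in\al a^+$, as it does for constant $Y$ and $C$. Then (\ref{gauss}) shows that $\kappa(g(t))/t$ converges in probability to
\begin{equation}\label{sumrule}
\lambda=\lambda^R+s\rho,\qquad\text{so that}\quad\alpha(\lambda)\ge s\,\alpha(\rho).
\end{equation}
Likewise, if $t^{-1/2}[\kappa(R(t))-t\lambda^R]$ has a limit law, the corresponding law for $g$ is its convolution with the centered Gaussian of covariance $s$ times the identity.

The cases of equality in (\ref{sumrule}) can be classified. Let $\al g$ be simple, let $Y$, $C$ and $s>0$ be constant, and take $g_0=e$, which does not affect $\lambda$. If $C'\xi=0$ and $\xi\ne0$, then $C\xi=-s\theta\xi\ne0$, whence
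\[
0<(C\xi,\xi)=sB(\xi,\xi).
\]
So $B$ is positive definite on $\ker C'$. In particular $C'\ne0$. Let $\al h$ be the subalgebra generated by $Y$ and the range of $C'$, and let $\al q$ be its $B$-orthogonal. Since $\al q\subset\theta\ker C'$, the form $B$ is positive definite on $\al q$. Thus $\al g=\al h\oplus\al q$, and $[\al h,\al q]\subset\al q$.

Suppose that $\al q\ne0$. The space $\al q+[\al q,\al q]$ is stable under $\al h$ and contains $[\al q,\al g]$. It is therefore an ideal, and equals $\al g$. The connected subgroup with algebra $\al h$ acts orthogonally on $\al q$, so its adjoint action on $\al g$ is bounded. As the center of $G$ is finite, this subgroup is relatively compact, and hence lies in a conjugate of $K$. Whenever $\al h$ lies in a conjugate of $\al k$, the process $R$ is bounded and $\lambda^R=0$.

Suppose instead that $\al q=0$. The algebra generated by the vectors $\mathrm{ad}(Y)^jC'\xi$, with $j\ge0$ and $\xi\in\al g$, is a nonzero ideal of $\al h=\al g$. So it equals $\al g$, and by H\"ormander's theorem \cite{hormander} $R(1)$ has a density on $G$. By the simplicity theorem quoted in the Appendix, $\lambda^R$ lies in the interior of $\al a^+$. This proves:

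\begin{theorem}\label{thmrigid}
Let $\al g$ be simple and let $Y$, $C$, $s>0$ be constant. If $Y$ and the range of $C+s\theta$ lie in a common conjugate of $\al k$, then $\lambda=s\rho$. Otherwise $\alpha(\lambda)>s\,\alpha(\rho)$ for every simple root $\alpha$.
\end{theorem}

\section{Freezing of Lyapunov eigenvectors}\label{seven}

The usual way of deducing the convergence of eigenvectors from a gap requires a bound on the individual factors. The factorization makes such a bound unnecessary.

Fix a simple root $\alpha$. Let $T$ be the representation attached to $\alpha$ in the Appendix, with highest weight $\chi$ and unit highest vector $v$. For $g=k_1\ee^{\kappa(g)}k_2$ put $f(g)=T(k_2)^{-1}v$. This is a top eigenvector of $T(g)^{\tr}T(g)$. It is unique up to sign when $\alpha(\kappa(g))>0$; otherwise any measurable choice of $k_2$ will do. For $\mathrm{SL}(n,\R)$ and the $k$th simple root, $f(g)$ is the exterior product of the first $k$ Lyapunov eigenvectors. Let $\dist$ be the sine of the angle between two lines, which is a metric.

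Let $A\in G$, $k\in K$, $x\in\al a^+$ and $g=Ak\,\ee^x$. There is a unit vector $y$ with
\[
\|T(g)\|\,f(g)=T(g)^{\tr}y=T(\ee^x)\,T(Ak)^{\tr}y.
\]
The part of this vector orthogonal to $v$ has norm at most $\ee^{\chi(x)-\alpha(x)}\|T(A)\|$. Also $\|T(g)\|\ge|T(g)v|=\ee^{\chi(x)}|T(Ak)v|$. Dividing,
\begin{equation}\label{angle}
\dist\big(f(Ak\,\ee^x),v\big)\le\ee^{-\alpha(x)}\frac{\|T(A)\|}{|T(Ak)v|}\le\frac{\ee^{-\alpha(x)}}{|(f(A),T(k)v)|}.
\end{equation}

Take $t'\ge t$ with $\tau=\tau(t)>0$. Since $b(\tau)K$ has a density, (\ref{domin}) shows that the gaps of $g(t)$ and $g(t')$ are almost surely positive. The element $h=g(t')g(t)^{-1}$ is independent of $g(t)$. The function $g\mapsto\dist(f(hg),f(g))$ is right $K$-invariant, so (\ref{factK}) applies to it. Moreover $b(\tau)K\law k\,\ee^rK$, where $r=r^0(\tau)$ and $k$ is an independent Haar distributed element of $K$. Using (\ref{angle}) with $A=hR(t)$ and with $A=R(t)$,
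\[
\dist\big(f(g(t')),f(g(t))\big)\law\dist\big(f(hR(t)k\,\ee^r),f(R(t)k\,\ee^r)\big)\le\ee^{-\alpha(r)}\big(Z_1^{-1}+Z_2^{-1}\big).
\]
Here $Z_i=|(f(A),T(k)v)|$ for the two choices of $A$. Because $f(A)\in T(K)v$ is independent of $k$, each $Z_i$ has the law of $|(v,T(k)v)|$, whatever the background. The function $(v,T(k)v)$ is analytic and not identically zero on $K$, so $-\log Z_i$ has an exponential tail. By (\ref{approx}), $\alpha(r)\ge\tau\alpha(\rho)+\alpha(\beta(\tau))-|\alpha|\zeta$. A union bound now gives:

\begin{theorem}\label{thmfreeze}
There are $c_1,c_2>0$, depending only on $G$ and $T$, such that for every background, all $t'\ge t$ with $\tau=\tau(t)>0$, and all $p,y\ge0$,
\begin{equation}\label{freeze}
\Prob\Big(\log\dist\big(f(g(t')),f(g(t))\big)>-\tau\alpha(\rho)+p|\alpha|\sqrt\tau+y\Big)\le\ee^{-p^2/2}+c_1\ee^{-c_2y}.
\end{equation}
Consequently, if $\tau(t)\to\infty$, the line of $f(g(t))$ converges in probability to a line $f_\infty$, and (\ref{freeze}) holds with $f_\infty$ in place of $f(g(t'))$.
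\end{theorem}

Both the rate and the $\sqrt\tau$ correction are attained in the isotropic model. As $t'\to\infty$, the gap of $h$ diverges and $f(h)$ converges in probability, up to sign, to some $v'\in T(K)v$ independent of $g(t)$. So $f_\infty$ is the line of $T(g(t))^{\tr}v'$. Since $R(t)\in K$ can be absorbed in $k$,
\[
\dist\big(f_\infty,f(g(t))\big)\law\dist\big(T(\ee^r)T(k)^{\tr}v',v\big)\ge\ee^{-\alpha(r)}\,|\pi\,T(k)^{\tr}v'|,
\]
where $\pi$ projects on the weight space of $\chi-\alpha$. The last factor has the law of $|\pi T(k)v|$. It is almost surely nonzero, by analyticity and because $T(K)v$ spans the representation space. The matching upper bound is $\ee^{-\alpha(r)}/|(v,T(k)^{\tr}v')|$. Hence $[\log\dist+\tau\alpha(\rho)]/(|\alpha|\sqrt\tau)$ tends in law to a standard Gaussian.

For constant $s>0$ and any background, Theorems \ref{thmexp} and \ref{thmfreeze} and the Borel--Cantelli lemma give, almost surely along integer times,
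\begin{equation}\label{as}
\liminf\frac{\alpha(\kappa(g(t)))}t\ge s\,\alpha(\rho),\qquad
\limsup\frac1t\log\dist\big(f_\infty,f(g(t))\big)\le-s\,\alpha(\rho).
\end{equation}
If $Y$ and $C$ are bounded, (\ref{as}) holds along all times. Indeed, the suprema of $\|T(g(t)g(j)^{-1})^{\pm1}\|$ over $j\le t\le j+1$ then have uniformly bounded moments, so they are $\ee^{o(j)}$. Between integer times the gap changes by $o(j)$, and the change of $f$ is controlled by the first inequality in (\ref{angle}).

The shear part freezes as well. For an initial frame $k_0\in K$ put $v_0=T(k_0)v$ and $\Sigma=T(g)^{\tr}T(g)$. Since $T(n)v=v$ for $n\in N$, the Iwasawa decomposition gives
\[
T\big(n(gk_0)\big)^{\tr}v=\frac{T(k_0)^{\tr}\,\Sigma v_0}{(\Sigma v_0,v_0)}.
\]
The matrix $\Sigma/\|\Sigma\|$ differs from the projector on $f(g)$ by at most $\ee^{-2\alpha(\kappa(g))}$ in norm. So the left side converges at the rate (\ref{as}), along the same times, whenever $v_0$ is not orthogonal to $f_\infty$. This is the case for almost every $k_0$. For $\mathrm{SL}(n,\R)$ and the $k$th simple root, the coordinates of the left side include the entries of the $k$th row of the shear matrix.

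\section{Examples}\label{eight}

\paragraph*{The case of $\al{sl}(n,\R)$.}

Here $B(X,Z)=2n\Tr XZ$, the gaps are $\Delta_k=\log(\sigma_k/\sigma_{k+1})$, and
\[
\rho=\mathrm{diag}\Big(\frac{n+1-2k}{4n}\Big)_{k=1}^n,\qquad|\alpha|^2=\frac1n,\qquad\alpha(\rho)=\frac1{2n}.
\]
In the time $\ell=\tau/2n$, the gaps of (\ref{radial}) are those of the particle system
\begin{equation}\label{particles}
\dd x_i=\dd w_i+\frac12\sum_{j\ne i}\coth(x_i-x_j)\,\dd\ell,\qquad x_1>\dots>x_n,
\end{equation}
with independent standard Brownian motions $w_i$. Fix $\ell>0$, and let $\mu_{n,k}$ be the mean of the $k$th gap when all particles start at $0$. It is finite by (\ref{approx}).

Consider a block of $n$ consecutive particles in a system of $m\ge n$. Compare it with an isolated system of $n$ particles having the same distinct initial positions and the same noises. An outer particle $j$ adds
\[
\tfrac12\big[\coth(x_i-x_j)-\coth(x_{i+1}-x_j)\big]<0
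\]
to the drift of each gap of the block. So the isolated gaps minus the gaps of the block satisfy (\ref{coop}) with an additional nonnegative source, and they remain nonnegative. Letting the initial positions tend to $0$ and using (\ref{contr}),
\[
\mu_{n,k}\ge\mu_{m,k+j},\qquad0\le j\le m-n.
\]
In particular every $\mu_{m,i}$ is at most $\mu_{2,1}$. On the other hand, the drift of $x_1-x_m$ is at least $m-1$, so $\sum_i\mu_{m,i}\ge(m-1)\ell$. Summing over $j$ leaves out $n-2$ of the $m-1$ gaps, whence
\[
(m-n+1)\,\mu_{n,k}\ge(m-1)\,\ell-(n-2)\,\mu_{2,1}.
\]
The limit $m\to\infty$ gives $\mu_{n,k}\ge\ell$.

To control the fluctuations, let $F(x,u)=\E\,\alpha(r^x(u))$. For $u>0$ this function is smooth in the open chamber, because the heat semigroup of $G/K$ is smoothing. By (\ref{contr}), $|\nabla F|\le|\alpha|$. For interior $x$ the martingale $F(r^x(u),\tau-u)$, $0\le u\le\tau$, thus has quadratic variation at most $|\alpha|^2\tau=2\ell$. The exponential martingale inequality gives
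\[
\Prob\big(\alpha(r^x(\tau))\le F(x,\tau)-y\big)\le\ee^{-y^2/4\ell},
\]
and this passes to $x=0$ by (\ref{contr}). Together with (\ref{domin}) one obtains:

\begin{theorem}\label{thmsl}
For $G=\mathrm{SL}(n,\R)$, every background, every $1\le k<n$ and every $t$ with $\ell=\tau(t)/2n>0$,
\[
\E\,\Delta_k(g(t))\ge\ell,\qquad\Prob\big(\Delta_k(g(t))\le\ell-y\big)\le\ee^{-y^2/4\ell}\qquad(y\ge0).
\]
\end{theorem}

In the isotropic model, by (\ref{gauss}), $\Delta_k$ is within $|\alpha|\zeta$ of a Gaussian variable of mean $\ell$ and variance $2\ell$. So the constants are optimal as $\ell\to\infty$.

An equation in $\mathrm{GL}(n,\R)$ is reduced to this case by dividing by $|\det g|^{1/n}$. This replaces $Y$ and $W$ by their traceless parts and leaves the gaps unchanged. If the covariance of the entries of $W$ is at least $\epsilon^2$ times the identity per unit time, then $C\ge2n\epsilon^2$. One may take $\ell=\epsilon^2t$, which proves (\ref{headline}).

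\paragraph*{A constant strain.}

Let $C$ be as in (\ref{iso}), and let $Y\in\al{sl}(n,\R)$ be constant and symmetric. The reduced noise is then a pure rotation, with variance $\omega=(s+s')/4n$ per unit time in each coordinate plane. Let $Q$ be the orthogonal projector on a $k$-plane carried by $R$. The logarithm of a volume in this plane grows at the rate $\Tr\,YQ$.

Identify tangent vectors to the Grassmannian with maps from the plane to its orthogonal complement, with the Hilbert--Schmidt norm. The drift of $Q$ is then $(1-Q)YQ=\frac12\nabla\Tr\,YQ$, and the noise contributes $\omega/2$ times the Laplacian. The stationary density is therefore proportional to $\exp(\Tr\,YQ/\omega)$. The ergodic theorem, Oseledec's theorem and (\ref{sumrule}) give the whole spectrum:
\[
\lambda_1+\dots+\lambda_k=\frac{s\,k(n-k)}{4n}+\frac{\int\Tr(YQ)\,\ee^{\Tr(YQ)/\omega}\,\dd Q}{\int\ee^{\Tr(YQ)/\omega}\,\dd Q},
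\]
where $\dd Q$ is the rotation invariant measure.

\paragraph*{Nonlinear flows.}

Consider the It\^o equation $\dd\mathbf x=U(t,\mathbf x)\,\dd t+V(\dd t,\mathbf x)$ in $\R^n$. Let $V$ be a centered, homogeneous Gaussian field, white in time, whose spatial covariance $\Gamma(\mathbf x-\mathbf x')$ is smooth and even. Let $U$ be any field which is measurable in $t$ and smooth in $\mathbf x$, such that $U(t,0)$ and the first two spatial derivatives are bounded on bounded time intervals. The Jacobian of the flow \cite{kunita} satisfies
\[
\dd g=\big(\nabla U(t,\mathbf x(t))\,\dd t+\dd W\big)\,g,\qquad W(t)=\int_0^t\nabla V(\dd t',\mathbf x(t')).
\]
The martingales $W$ and $W_0(t)=\int_0^tV(\dd t',\mathbf x(t'))$ have constant covariations per unit time, so they form a Brownian motion. They are independent because $\nabla\Gamma(0)=0$. The trajectory solves $\dd\mathbf x=U\,\dd t+\dd W_0$ and is thus a function of $W_0$. Hence $\nabla U(t,\mathbf x(t))$ is an independent drift. Passing to the Stratonovich form only adds a constant matrix to it, and Theorems \ref{thmexp}, \ref{thmfreeze} and \ref{thmsl} apply.

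For the smooth incompressible Kraichnan field \cite{fgv},
\[
\E\,W_{ij}(t)W_{kl}(t)=Dt\,\big[(n+1)\delta_{ik}\delta_{jl}-\delta_{ij}\delta_{kl}-\delta_{il}\delta_{jk}\big].
\]
This is the covariance (\ref{iso}) with $s=2n^2D$ and $s'=2n(n+2)D$, so $\ell=nDt$. Therefore no added flow $U$ can bring the mean of any gap $\lambda_k(t)-\lambda_{k+1}(t)$ below $nD$, which is its asymptotic value for $U=0$ \cite{lejan,bh}.

\paragraph*{The case of $\al{sp}(n,\R)$.}

Here $B(X,Z)=(2n+2)\Tr XZ$ and $\kappa=\mathrm{diag}(\kappa_1,\dots,\kappa_n,-\kappa_1,\dots,-\kappa_n)$. The simple roots are $\kappa_k-\kappa_{k+1}$ and $2\kappa_n$, and $\rho_k=(n-k+1)/(4n+4)$. The sum rule (\ref{sumrule}) becomes
\[
\lambda_k=\lambda_k^R+\frac{s\,(n-k+1)}{4(n+1)}.
\]
Each $\kappa_k$ is a nonnegative combination of simple roots, so (\ref{domin}) implies $\tilde\kappa_k\ge r^0_k(\tau)$ for all $k$.

When $g$ is the transfer matrix of a wire, the transmission eigenvalues are $\cosh^{-2}\kappa_k$, and their sum is the conductance. The Fokker--Planck equation of $r^0$ is the Dorokhov--Mello--Pereyra--Kumar equation \cite{huffmann,beenakker}. Thus, for every length, every background and every $c$,
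\[
\Prob\Big(\sum_k\cosh^{-2}\kappa_k(g(t))>c\Big)\le\Prob\Big(\sum_k\cosh^{-2}r_k^0(\tau)>c\Big).
\]
Among all wires (\ref{sde}) with a given $\tau$, the isotropic one has the stochastically largest conductance.

\appendix
\section{Lie-theoretic background}

The structure theory used here can be found in Refs.~\cite{helgason78,knapp}. The spaces $\al k$ and $\al p$ consist of the antisymmetric and symmetric elements of $\al g$. The group $K=\exp\al k$ is compact and connected, and every compact subgroup of $G$ is conjugate to a subgroup of $K$. The center of $G$ is finite.

Let $\al a$ be a maximal Abelian subspace of $\al p$, identified with its dual through $B$, so that $\gamma(x)=(\gamma,x)$. Let $\al m$ be its centralizer in $\al k$. The restricted roots $\gamma$ have root spaces $\al g^\gamma$ of dimension $m_\gamma$, and $\al g=\al a+\al m+\sum_\gamma\al g^\gamma$ is an orthogonal sum. One has $\theta\al g^\gamma=\al g^{-\gamma}$ and $[X,\theta X]=-|X|^2\gamma$ for $X\in\al g^\gamma$. A choice of positive roots defines
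\[
N=\exp\sum_{\gamma>0}\al g^\gamma,\qquad\rho=\frac12\sum_{\gamma>0}m_\gamma\gamma,\qquad\al a^+=\{x:\gamma(x)\ge0\text{ for all }\gamma>0\},
\]
and $\rho$ lies in the interior of $\al a^+$.

On $G/K$ the operator (\ref{omegaK}) is the Laplace--Beltrami operator. Its radial part is
\[
\sum_l\partial_{H_l}^2+\sum_{\gamma>0}m_\gamma\coth\gamma(x)\,\partial_\gamma
\]
(Ref.~\cite{helgason84}, Chap.~II). The diffusion generated by half this operator, started in the open chamber, never leaves it \cite{liao,schapira}. This gives (\ref{radial}).

For each simple root $\alpha$ there is an irreducible representation $T$ of $G$ on a Euclidean space, with $T(g^{\tr})=T(g)^{\tr}$ and the following properties (Ref.~\cite{tits}; Ref.~\cite{bq}, Chap.~6). The highest restricted weight $\chi$ has a one-dimensional weight space $\R v$, and $N$ fixes $v$. The form $\chi-\alpha$ is a weight, and every weight other than $\chi$ equals $\chi-\alpha$ minus a nonnegative combination of simple roots. By irreducibility and the Iwasawa decomposition, $T(K)v$ spans the space. For $\mathrm{SL}(n,\R)$ these representations are the exterior powers.

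If $\phi$ is real analytic and not identically zero on a compact connected manifold, then $|\phi|^{-c}$ is integrable for some $c>0$. This follows from the Weierstrass preparation theorem.

The simplicity theorem is the following (Refs.~\cite{gr,gm}; Ref.~\cite{bq}, Chap.~10). Let $g_j$ be independent, identically distributed elements of $G$ with $\E|\kappa(g_1)|<\infty$, whose support generates a Zariski dense subgroup. Then $\kappa(g_j\cdots g_1)/j$ converges almost surely to a point in the interior of $\al a^+$. The Zariski density holds in particular when $g_1$ has a density.

\end{document}
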